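\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\def\G{\Gamma}
\def\mz{{\mathbb Z}}
\def\f{\noindent}
\def\Aut{{\rm Aut}}
\def\PSL{{\rm PSL}}
\def\GL{{\rm GL}}
\def\Sym{{\rm Sym}}
\def\demo{\f{\bf Proof.}\hskip10pt}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Hamilton cycles in vertex-transitive graphs of order twice a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lov\'asz asked whether every connected vertex-transitive graph has a Hamilton path, and Thomassen conjectured that all but finitely many have a Hamilton cycle. For graphs of order $2p^n$, with $p$ a prime, these questions had been settled for $n\leq 2$. In this paper it is proved that, for every $n$, all but finitely many connected vertex-transitive graphs of order $2p^n$ have a Hamilton cycle. No assumption is made on the valency or on the automorphism group.

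The main tool is a lifting theorem for covers by $p$-groups, in which alternating $4$-cycles take the place of the parallel arcs in Witte's theorem on Cayley digraphs. In the bipartite case we obtain a Hamilton cycle for every prime. As a consequence, connected pentavalent symmetric graphs of order $2p^n$ are hamiltonian whenever $p\neq3$.

\medskip
\f{\bf Key Words:} Vertex-transitive graph, Hamilton cycle, Cayley graph, regular covering.\\
\f{\bf Mathematics Subject Classification:} 05C25, 05C45, 20B25.
\end{abstract}

\section{Introduction}

All groups in this paper are finite, and $p$ always denotes a prime. The stabilizer of a point $x$ in a permutation group $G$ is written $G_x$, and $G$ is {\em semiregular} when all its point stabilizers are trivial. We write $\mz_n$ for the integers modulo $n$. The symbols $Z(G)$, $\Phi(G)$ and $O_p(G)$ stand for the centre, the Frattini subgroup and the largest normal $p$-subgroup of $G$.

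Graphs are finite, simple and undirected, while digraphs may have loops and parallel arcs. A graph $\G$ is {\em vertex-transitive} if $\Aut(\G)$ is transitive on its vertices, {\em symmetric} if $\Aut(\G)$ is transitive on its arcs, and {\em hamiltonian} if it has a Hamilton cycle. For $N\leq\Aut(\G)$, the {\em quotient} $\G_N$ is the graph on the $N$-orbits in which two orbits are adjacent when some edge joins them.

Lov\'asz~\cite{Lov} asked in 1969 whether every connected vertex-transitive graph has a Hamilton path. Thomassen conjectured that only finitely many of these graphs are non-hamiltonian; see the survey~\cite{KM}. Both problems are open. Among recent general results, Ma and Zhao~\cite{MZ} found cycles of linear length, and Bedert et al.~\cite{BDMP} found Hamilton cycles in large Cayley graphs of order $v$ and valency at least $v^{1-c}$. Many of the exact results that include small valencies concern special orders. Du, Kutnar and Maru\v si\v c~\cite{DKM} dealt with products of two primes. Witte~\cite{Wit} proved that connected Cayley digraphs of $p$-groups have directed Hamilton cycles, and Maghsoudi, Maru\v si\v c and Miraftab~\cite{MMM} recently settled all vertex-transitive graphs of prime power order.

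Much less is known for the order $2p^n$. The case $n=1$, where the Petersen graph is the only exception, is due to Alspach~\cite{Al1}, and the case $n=2$ to Maru\v si\v c~\cite{Mar}. For $n=3$, Cayley graphs were treated by Kutnar et al.~\cite{KMMMS}, and the related class of semisymmetric graphs by Chen~\cite{Chen}. The main result of this paper, Theorem~\ref{main}, proves Thomassen's conjecture for the orders $2p^n$ with any fixed exponent $n$:

\medskip
\f{\em For every $n$ there is a number $p_0(n)$ such that every connected vertex-transitive graph of order $2p^n$ with $p\geq p_0(n)$ is hamiltonian.}
\medskip

Feng, Zhou and Li~\cite{FZL} studied pentavalent symmetric graphs of order $2p^n$ in two steps, passing first to normal quotients and then to regular covers of a multigraph on two vertices. We take the same two steps for arbitrary vertex-transitive graphs of this order. The first step (Section~\ref{s5}) reduces the problem to regular covers of a two-vertex multigraph by a $p$-group. It uses the classification of finite simple groups and adapts a connectedness argument from~\cite{MMM}.

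The second step (Sections~\ref{s3} and~\ref{s4}) contains the main new idea. The proofs in~\cite{Wit,MMM} change the voltage of a Hamilton cycle in a quotient by exchanging one arc for a parallel one. This move is unavailable in, for example, a cubic Cayley graph generated by an involution and an element of odd order. We switch along alternating $4$-cycles instead. Switching along alternating cycles goes back to Rankin~\cite{Ran}. A single such switch cuts a Hamilton cycle in two, so many $4$-cycles are needed, in suitable relative position. We show that one configuration of them, a rich chain, can be reproduced in a cover with a smaller voltage group, and this allows an induction. The second step does not use the classification, and it already settles the Cayley graphs.

Our value of $p_0(n)$ is very large, and the primes below it remain open in general. For bipartite graphs no lower bound on $p$ is needed. This is shown in Section~\ref{s6} and applied to the graphs of~\cite{FZL}.

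\section{Preliminaries}

We begin with four known results. The first is the cyclic-layer lemma of~\cite[Section~2]{MMM}, which extends Witte's theorem.

\begin{prop}\label{layers}
Let $S_i$ $(i\in\mz_m)$ be non-empty subsets of a $p$-group $K$. Consider the digraph on $K\times\mz_m$ with arcs $(x,i)\to(xs,i+1)$ for $s\in S_i$. If it is strongly connected, then it has a directed Hamilton cycle.
\end{prop}

The generalized Petersen graph $GP(m,k)$ has vertices $u_i,v_i$ and edges $u_iu_{i+1}$, $v_iv_{i+k}$, $u_iv_i$ for $i\in\mz_m$.

\begin{prop}{\rm\cite{Al2}}\label{GP}
Let $m\geq3$ be odd and $k\not\equiv0\pmod m$. If $k\not\equiv\pm2$ and $2k\not\equiv\pm1\pmod m$, then $GP(m,k)$ is hamiltonian.
\end{prop}

Guralnick~\cite{Gur} determined the simple groups with a subgroup of prime power index, and Li and Li~\cite{LL} those with a subgroup whose index is a product of two prime powers. For large $p$ their lists give the following. The last assertion is a consequence of Zsigmondy's theorem.

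\begin{prop}\label{simple}
Let $p$ be larger than a suitable absolute constant. Let $T$ be a nonabelian simple group with a proper subgroup $H$ of index $p^j$ or $2p^j$. Then one of the following holds.
\begin{enumerate}
\item[{\rm(1)}] $T=A_m$ with $m=2p^j$, or $T=\PSL(2,q)$ with $q+1=2p^j$, and $H$ is a point stabilizer in the natural $2$-transitive action.
\item[{\rm(2)}] $T=A_m$ with $m=p^j$, and $H=A_{m-1}$.
\item[{\rm(3)}] $T=\PSL(d,q)$ with $(q^d-1)/(q-1)=p^j$. Either $H$ is the stabilizer of a point or a hyperplane, or $q$ is odd and $H$ has index $2$ in such a stabilizer.
\end{enumerate}
The case that occurs depends only on $T$, and $T$ is not of Lie type in characteristic $p$. The Schur multiplier of $T$ has order prime to $p$.
\end{prop}

\begin{prop}{\rm\cite[Theorem~0.2]{LP}}\label{LP}
For each $k$ there is a number $J(k)$ such that every $\Lambda\leq\GL(k,p)$ has normal subgroups $\Lambda_3\leq\Lambda_2\leq\Lambda_1$ with the following properties: $|\Lambda:\Lambda_1|\leq J(k)$; the group $\Lambda_1/\Lambda_2$ is a direct product of simple groups of Lie type in characteristic $p$; the group $\Lambda_2/\Lambda_3$ is abelian of order prime to $p$; and $\Lambda_3$ is a $p$-group.
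\end{prop}

For a $p$-group $K$, write $\overline K=K/\Phi(K)$, regarded as a vector space over $\mz_p$. A subset generates $K$ if and only if its image spans $\overline K$. A {\em functional} of $K$ is a homomorphism $K\to\mz_p$, or equivalently a linear form on $\overline K$.

We use voltage assignments as in~\cite{GT}. A {\em digraph over $K$} is a digraph $D$ with a voltage $\zeta(e)\in K$ on each arc $e$. Its {\em cover} has vertex set $V(D)\times K$, and an arc $(x,g)\to(y,g\zeta(e))$ for each $g\in K$ and each arc $e$ from $x$ to $y$. A walk may traverse arcs backwards, with inverse voltage, unless it is called directed. The voltage of a walk is the product of the voltages along it. We call $D$ {\em good} if its cover has a directed Hamilton cycle. The following facts are immediate.

\begin{enumerate}
\item[(V1)] $D$ is good if it has a good spanning subdigraph, or a directed Hamilton cycle whose voltage generates $K$.
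\item[(V2)] Suppose that an arc $e$ from $x$ to $y\neq x$ is the only arc leaving $x$ and the only arc entering $y$. We may {\em contract} $e$, multiplying the voltages of the arcs entering $x$ on the right by $\zeta(e)$. Conversely, we may {\em split} a vertex $x$ into an arc $x^-\to x^+$ of voltage $1$. These operations affect neither goodness nor the conjugacy class of the voltage of a closed walk.
\item[(V3)] Let $N\unlhd K$, choose representatives $r_v$ for the cosets $v\in K/N$, and let $D'$ be the cover of $D$ regarded as a digraph over $K/N$. Give the lift of $e$ from sheet $v$ to sheet $w$ the voltage $r_v\zeta(e)r_w^{-1}\in N$. Then $D'$ is a digraph over $N$ with the same cover as $D$. A closed walk of voltage $z\in N$ lifts, starting in sheet $v$, to a closed walk of voltage $r_vzr_v^{-1}$.
\end{enumerate}

\begin{lemma}\label{poly}
Let $N$ be a normal subgroup of a $p$-group $K$, with $|N|\leq p^n$ and $p>n$. Let $c\in K$, $z\in N$, and let $\psi$ be a functional of $N$. Then $i\mapsto\psi(c^izc^{-i})$ is given by a polynomial $f_z$ over $\mz_p$ of degree less than $n$. If $\psi\neq0$, $K=N\langle c\rangle$ and $N$ is the normal closure of a set $Z$, then $f_z\neq0$ for some $z\in Z$.
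\end{lemma}

\demo The element $c$ acts unipotently on $\overline N$, which has dimension at most $n$. So $c^i$ acts as $\sum_{k<n}\binom ik(c-1)^k$. Under the further hypotheses, the elements $c^izc^{-i}$ with $z\in Z$ span $\overline N$.\qed

The last lemma is a standard Fourier estimate of Littlewood--Offord type; compare~\cite{Hal}.

\begin{lemma}\label{LO}
For each $\varepsilon>0$ there is an integer $M\geq1$ with the following property. Let $p\geq M$, and let $Y_1,\dots,Y_M$ be independent random variables in $\mz_p$, each a non-constant function of a uniformly chosen element of a $4$-element set. Then $Y_1+\dots+Y_M$ takes each value with probability less than $\varepsilon$.
\end{lemma}

\demo Put $h(t)=\frac12+\frac12|\cos(\pi t/p)|$. If $a_j\neq0$ is the difference of two values of $Y_j$, then $|{\mathbb E}\,e^{2\pi itY_j/p}|\leq h(a_jt)$. By Fourier inversion and the inequality of arithmetic and geometric means, each of the probabilities is at most
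\[
\frac1p\sum_{t\in\mz_p}\prod_{j=1}^Mh(a_jt)\leq\frac1p\sum_{t\in\mz_p}h(t)^M\leq2\delta+\frac1p+\Big(\frac{1+\cos\pi\delta}2\Big)^M
\]
for any $0<\delta<\frac12$. Choose $\delta$ small and then $M$ large.\qed

\section{Covers of chains and rings}\label{s3}

In this section we prove the lifting theorem. All digraphs are over $p$-groups.

A {\em square} consists of two {\em tails} $t_0,t_1$, two {\em heads} $h_0,h_1$ and the four arcs $t_i\to h_j$. Its {\em twist} is the voltage of the closed walk $t_0h_0t_1h_1t_0$, which is defined up to conjugacy and inversion.

A {\em chain} of length $m\geq3$ has vertex set $\mz_m\times\{0,1\}$ and all the arcs $(i,x)\to(i+1,y)$. Thus it consists of $m$ squares, the $i$-th of which joins {\em level} $i$ to level $i+1$. A chain over $K$ is {\em $L$-rich} if $m\geq L$ and every non-zero functional of $K$ is non-zero on the twists of at least $L$ squares.

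A {\em box} is a digraph with two {\em entrances}, which no arc enters, and two {\em exits}, which no arc leaves. It is required to have a {\em core}, that is, a spanning subdigraph formed by a square and four disjoint, possibly trivial, directed paths. Two of these paths lead from the entrances to the tails, and two from the heads to the exits. The twist of a core is the twist of its square. For either bijection from the entrances to the exits, the vertices of a box can be covered by two disjoint directed paths that realize this bijection.

A {\em ring} consists of disjoint boxes $B_j$ $(j\in\mz_s,\ s\geq1)$ and, for each $j$, two arcs called {\em wires} that match the exits of $B_j$ with the entrances of $B_{j+1}$. Suppose that a closed walk traverses these two wires $\lambda_j$ and $\mu_j$ times, counted with sign. Then $\lambda_j+\mu_j$ does not depend on $j$, and we call it the {\em winding number} of the walk.

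Given a ring over $K$, let $N$ be the normal closure in $K$ of the twists of all the cores of its boxes. The ring is {\em $R$-admissible} if there is a non-zero functional $\phi$ of $K$ such that:
\begin{enumerate}
\item[(A1)] these twists span the kernel of $\phi$ on $\overline K$;
\item[(A2)] every closed walk inside a box has its voltage in $N$;
\item[(A3)] $\phi$ is non-zero on the voltage of every closed walk that has non-zero winding number and traverses wires at most $R$ times.
\end{enumerate}

We pass back and forth between rings and chains. The first lemma finds a rich chain in a cyclic cover of an admissible ring.

\begin{lemma}\label{ring}
Let $n\geq1$, $L\geq3$, $p>L+n$ and $R=4n^2(n+1)(L+n)+2n$. Let $D$ be an $R$-admissible ring with $s\leq n$ boxes over a group $K$ of order at most $p^n$, and define $N$ as above. If every $L$-rich chain over $N$ is good, then $D$ is good.
\end{lemma}

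\demo By (A1), the group $Q=K/N$ is cyclic, and $gN$ generates it exactly when $\phi(g)\neq0$. Write $Q$ additively, and let $D'$ be as in (V3). By (A2), the box $B_j$ lifts to disjoint copies indexed by $Q$. Shrink every copy to a vertex. This gives a digraph $F$ on $\mz_s\times Q$ with arcs
\[
(j,v)\to(j+1,v+\alpha_j)\qquad\mbox{and}\qquad(j,v)\to(j+1,v+\beta_j)
\]
for certain $\alpha_j,\beta_j\in Q$. We give these arcs the labels $\alpha$ and $\beta$. All in-degrees and out-degrees of $F$ are $2$. By (A3), the element $\sum_j\alpha_j$ generates $Q$, so $F$ is connected.

Say that a vertex has {\em time} $t\leq R/2$ if a directed walk of length $t$ leads to it from $(0,0)$. No vertex has two different times. Otherwise the two walks would give a closed walk in $D$ with voltage in $N$ and non-zero winding number, contrary to (A3).

Put $m=sn(L+n)$ and $w_0=(0,0)$. We define $w_1,\dots,w_{m-1}$, where $w_k$ has first coordinate $k$ modulo $s$, together with two directed paths from $w_k$ to $w_{k+1}$. If $\alpha_k=\beta_k$, take the two arcs leaving $w_k$. If $\alpha_k\neq\beta_k$, take the two paths of length $s+1$ with label sequences
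\[
\alpha,\alpha,\dots,\alpha,\beta\qquad\mbox{and}\qquad\beta,\alpha,\dots,\alpha,\alpha.
\]
They have a common end, and their inner vertices of equal time differ by $\beta_k-\alpha_k\neq0$. Call the union of all these paths the {\em band}. The time $T$ of $w_{m-1}$ is at most $(s+1)m$, so $2T+s\leq R/2$. Hence the $w_k$ are distinct, and every other vertex of the band lies on exactly one of the paths. We call these other vertices {\em side vertices}. By construction, $w_{k+s}=w_k+(0,\tau)$ for a fixed $\tau\in Q$, and $\tau$ generates $Q$ by (A3).

Delete from $F$ the arcs of the band and the vertices $w_1,\dots,w_{m-2}$, and identify $w_0$ with $w_{m-1}$. In the resulting digraph $F^*$, each vertex has equal in-degree and out-degree.

\medskip
\f{\bf Claim:} $F^*$ is connected.
\medskip

Since $F$ is connected, each component of $F^*$ contains $w_{m-1}$ or a side vertex. Start at a side vertex and walk forwards along arcs outside the band. The time increases at each step and the degrees are balanced, so we reach a vertex $w'$ of time $T$. Let $\omega$ and $\omega'$ be the label sequences of directed walks of length $T$ from $w_0$ to $w_{m-1}$ and to $w'$. From each of $w_{m-1}$ and $w'$, follow $\alpha$-arcs until the time is a multiple of $s$. Then continue the first walk by $\omega'$ and the second by $\omega$. As $Q$ is abelian, the two walks end at the same vertex. The tails of their arcs have times between $T$ and $2T+s$, so none of these arcs is in the band. The claim follows.

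An Euler circuit of $F^*$ therefore exists, and it consists of two directed trails from $w_{m-1}$ to $w_0$. These trails and the paths of the band use every arc of $F$ exactly once. At each vertex other than the $w_k$, they pair the entering arcs with the leaving arcs. In the corresponding box of $D'$, keep only two disjoint paths that cover the box and realize this pairing. In each box $w_k$, keep only one core. We obtain a spanning subdigraph of $D'$ made of $m$ squares in cyclic order, with two disjoint paths from the heads of each square to the tails of the next. Contracting the paths gives a chain over $N$.

It remains to choose the cores so that this chain is $L$-rich. As $\dim\overline N\leq n$, the group $N$ is the normal closure of the twists of at most $n$ cores. For each $j$, choose cores $C_{j,0},\dots,C_{j,n-1}$ of $B_j$, with repetitions allowed, so that all those cores are included. For
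\[
k=j+s(i+ne),\qquad0\leq j<s,\quad0\leq i<n,\quad0\leq e<L+n,
\]
keep the copy of $C_{j,i}$ in $w_k$. Let $c\in K$ represent the generator $n\tau$ of $Q$. By (V3), for fixed $j$ and $i$ the twists of these copies are $c^ez_{j,i}c^{-e}$ modulo $\Phi(N)$, where $z_{j,i}$ is conjugate to the twist of $C_{j,i}$. Let $\psi$ be a non-zero functional of $N$. By Lemma~\ref{poly}, for some $j$ and $i$ the map $e\mapsto\psi(c^ez_{j,i}c^{-e})$ is a non-zero polynomial of degree less than $n$. It is non-zero for at least $L$ values of $e$. So the chain is $L$-rich and hence good. By (V1)--(V3), $D$ is good.\qed

\begin{theorem}\label{chain}
For every $n\geq0$ there is an integer $L_n\geq3$ such that, for all sufficiently large primes $p$, every $L_n$-rich chain over a $p$-group of order at most $p^n$ is good.
\end{theorem}

\demo Each square has two perfect matchings, the {\em straight} one $\{t_0h_0,t_1h_1\}$ and the {\em crossed} one. Choosing a matching in each square of a chain gives a directed Hamilton cycle exactly when an odd number of the choices are crossed. So we may take $L_0=3$.

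Let $n\geq1$ and use induction. Let $R$ be the number in Lemma~\ref{ring} for $L=L_{n-1}$, and let $M$ be given by Lemma~\ref{LO} for $\varepsilon=(2R+1)^{-2n}$. Put $L_n=5M+3n$, and let $p>\max\{R,M\}$ be large enough for the induction hypothesis. Consider an $L_n$-rich chain over $K$, where $1<|K|\leq p^n$. Denote its twists by $z_i$, and put $d=\dim\overline K$.

\medskip
\f{\bf Case 1:} $d=1$.

Fix a non-zero functional $\phi$ and a directed Hamilton cycle. Changing the matching in square $i$ changes the sum of the $\phi$-values of the arcs by $\delta_i=\pm\phi(z_i)$. At least three of the $\delta_i$ are non-zero. As $p$ is odd, two of these three have non-zero sum. Changing those two squares gives a Hamilton cycle with a different $\phi$-value. So one of the two cycles has a voltage that generates $K$, and (V1) applies.

\medskip
\f{\bf Case 2:} $d\geq2$.

By richness, the twists span $\overline K$. Mark $s=d-1$ squares with linearly independent twists, and let $\phi$ be a non-zero functional that vanishes on these twists. Choose a set $I$ of $M$ indices $i$ with $\phi(z_i)\neq0$, at cyclic distance at least $3$ from each other and at least $2$ from the marked indices. This can be done greedily, since the marked indices exclude at most $3n$ indices and each choice excludes at most $5$.

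Define a random sequence $x\in\{0,1\}^{\mz_m}$ as follows. For $i\in I$, choose $x_i$ and $x_{i+1}$ uniformly and independently. Let all other entries be $0$. In each unmarked square $i$, keep only the two arcs
\[
(i,x_i)\to(i+1,x_{i+1}),\qquad(i,1-x_i)\to(i+1,1-x_{i+1}).
\]
Between two consecutive marked squares there remain two disjoint paths, with ends independent of $x$. By (V2) we may turn them into wires. This gives a ring $D_x$ whose boxes are the marked squares, and $D_x$ satisfies (A1) and (A2).

Since $\phi$ vanishes on closed walks inside boxes, the $\phi$-value of a closed walk in $D_x$ depends only on $x$ and on its signed traversal numbers $(\lambda_j,\mu_j)_j$. Fix such numbers, of absolute value at most $R$, with winding number $u$ satisfying $0<|u|\leq R$. The $\phi$-value is then a constant plus $\sum_{i\in I}Y_i$, where $Y_i$ is the contribution of the squares $i-1$, $i$ and $i+1$. The variable $Y_i$ is a function of $(x_i,x_{i+1})$, and the contributions of the two outer squares each depend on only one of these entries. If square $i$ lies on the $j$-th pair of wires, we therefore have
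\[
Y_i(0,0)+Y_i(1,1)-Y_i(0,1)-Y_i(1,0)=\pm(\lambda_j+\mu_j)\phi(z_i)=\pm u\phi(z_i)\neq0.
\]
So no $Y_i$ is constant. By Lemma~\ref{LO}, the $\phi$-value is zero with probability less than $\varepsilon$. There are at most $(2R+1)^{2n}$ choices of the traversal numbers, so $D_x$ satisfies (A3) for some $x$.

The subgroup $N$ associated with $D_x$ has order at most $p^{n-1}$. By induction and Lemma~\ref{ring}, $D_x$ is good, and hence so is the chain.\qed

Call a pair $(\alpha,\beta)\in\mz_p^2$ {\em $R$-generic} if $\lambda\alpha+\mu\beta\neq0$ for all integers $\lambda,\mu$ with $|\lambda|+|\mu|\leq R$ and $\lambda+\mu\neq0$. Suppose that a ring with one box satisfies (A1) and (A2). Close up each wire by a walk inside the box. The $\phi$-values of the two closed walks do not depend on this choice, and we call them the {\em values of the wires}. If they form an $R$-generic pair, then (A3) holds. Lemma~\ref{ring} and Theorem~\ref{chain} thus give the following.

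\begin{cor}\label{onebox}
For every $n\geq1$ there is an integer $R_n\geq3$ such that the following holds for all sufficiently large $p$. A ring with one box over a $p$-group of order at most $p^n$ is good, provided that it satisfies {\rm(A1)} and {\rm(A2)} and the values of its wires form an $R_n$-generic pair.
\end{cor}

\section{Bi-Cayley graphs on $p$-groups}\label{s4}

A graph is a {\em bi-Cayley graph} on $P$ if $P$ acts on it semiregularly with two orbits. In this section we treat the case where an automorphism normalizing $P$ interchanges the orbits.

\begin{theorem}\label{bi}
Let $n\geq1$ and let $p$ be sufficiently large in terms of $n$. Let $\G$ be a connected graph of order $2p^n$. If a vertex-transitive subgroup $G$ of $\Aut(\G)$ has a semiregular normal subgroup $P$ of order $p^n$, then $\G$ is hamiltonian. In particular, every connected Cayley graph of order $2p^n$ is hamiltonian.
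\end{theorem}

\demo Label the vertices $u_x,v_x$ $(x\in P)$ so that $P$ acts on the subscripts by left multiplication and $u_1$ is adjacent to $v_1$. There are subsets $A=A^{-1}$, $B=B^{-1}$ and $S\ni1$ of $P$ such that the edges are
\[
u_xu_{xa}\ (a\in A),\qquad v_xv_{xb}\ (b\in B),\qquad u_xv_{xs}\ (s\in S).
\]
By connectedness, $A\cup B\cup S$ generates $P$. An element of $G$ taking $u_1$ to $v_1$ induces by conjugation an automorphism $\sigma$ of $P$ that maps $A$ to $B$, and $B$ to a conjugate of $A$. So $\sigma$ interchanges the images $\overline A$ and $\overline B$ in $\overline P$. Put $d=\dim\overline P$ and $R=R_n$.

Let $D$ be the following digraph over $P$ on two vertices $u,v$. It has a loop of voltage $a$ at $u$ for each $a\in A$, and a loop of voltage $b$ at $v$ for each $b\in B$. For each $s\in S$ it has an arc $u\to v$ of voltage $s$ and an arc $v\to u$ of voltage $s^{-1}$. The cover of $D$ is $\G$ with each edge directed both ways, so it is enough to show that $D$ is good. We divide the proof according to the subspace $W$ spanned by $\overline A\cup\overline B$.

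\medskip
\f{\bf Case 1:} $W=0$.

Here $S$ generates $P$, and Proposition~\ref{layers} applies with $m=2$, $S_0=S$ and $S_1=S^{-1}$.

\medskip
\f{\bf Case 2:} $\dim W=1$.

Choose $a\in A$ with $\overline a\neq0$, and let $\sigma$ act on $W$ as the scalar $\rho$. Then $\pm\rho^k\overline a\in\overline B$ for all odd $k$. We claim that $(1,\gamma)$ is $R$-generic for one of the scalars $\gamma=\pm\rho^k$. If $\rho=\pm1$, take $\gamma=1$. Suppose that $\rho\neq\pm1$ and that $(1,\rho)$ is not $R$-generic. Then $\rho=\lambda/\mu$ in $\mz_p$ for non-zero integers $\lambda,\mu$ of different absolute values, both at most $R$. As $p$ is large, the first $(2R+1)^2+1$ odd powers of $\rho$ are distinct. At most $(2R+1)^2$ values of $\gamma$ fail, and the claim follows. Choose $b\in B$ with $\overline b=\gamma\overline a$.

If $d=1$, then $P=\langle a\rangle$ and $b=a^k$ with $k\equiv\gamma\pmod p$. So $GP(p^n,k)$ is a spanning subgraph of $\G$. As $R\geq3$, we have $\gamma\neq\pm2,\pm\frac12$, and Proposition~\ref{GP} applies.

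Let $d\geq2$. Extend $\overline a$ to a basis of $\overline P$ by the images of $s_1,\dots,s_{d-1}\in S$, and define $\phi$ by $\phi(a)=1$ and $\phi(s_i)=1+\gamma$. Keep only the loops $a$ and $b$, the arcs $u\to v$ of voltages $s_i$, and the arc $v\to u$ of voltage $1$. Splitting $u$ and $v$ gives a ring with one box, whose entrances are $u^+,v^+$ and whose exits are $u^-,v^-$. The twists of its cores are the elements $abs_i^{-1}$, and they give (A1). Modulo their normal closure, the parallel arcs have equal voltages and the square has trivial twist, which gives (A2). The wires have values $1$ and $\gamma$. So Corollary~\ref{onebox} applies.

\medskip
\f{\bf Case 3:} $\dim W\geq2$.

Both $\overline A$ and $\overline B$ contain non-zero vectors, so some $a_0\in A$ and $b_0\in B$ have independent images. Extend these to a basis of $\overline P$, given by subsets $A'\ni a_0$, $B'\ni b_0$ and $S'$ of $A$, $B$ and $S$. Keep only the arcs of $D$ that come from $A'$, $B'$ and $S'\cup\{1\}$. Let $K$ be the normal closure in $P$ of
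\[
Z=\{ab\mid a\in A',\ b\in B'\}\cup S'.
\]
Then $P/K$ is cyclic, generated by $a_0K$, and of some order $m\geq p$.

Apply (V3) with the representatives $a_0^i$. We obtain a circular ladder over $K$ with vertices $u_i,v_i$ $(i\in\mz_m)$. Its arcs fall into $m$ {\em cells}, where cell $i$ consists of
\begin{itemize}
\item the {\em rails} $u_i\to u_{i+1}$, labelled by $A'$, and $v_{i+1}\to v_i$, labelled by $B'$;
\item the {\em rungs} $u_i\to v_i$ and $v_{i+1}\to u_{i+1}$, each labelled by $S'\cup\{1\}$.
\end{itemize}
The four arcs of cell $i$ with labels $a,b,s,1$, in the order listed, form a square of twist $a_0^i(abs^{-1})a_0^{-i}$. For a functional $\psi$ of $K$ and $z\in Z\cup\{1\}$, let $f_z(i)=\psi(a_0^iza_0^{-i})$ be the polynomial of Lemma~\ref{poly}.

We shall build a box from some of the arcs of the cells $0,\dots,k-1$, where $1\leq k\leq n$. After splitting $u_0,v_0,u_k,v_k$, its entrances are $u_0^+,v_k^+$ and its exits are $u_k^-,v_0^-$. In each of these cells we keep at least one arc of each of the four kinds, and the only rung $v_{i+1}\to u_{i+1}$ that we keep has label $1$. A square in any one cell, together with rails in the other cells, is then a core.

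Suppose that such a box has been chosen, and that it satisfies (A1) and (A2) for a functional $\psi$ of $K$. To obtain the wires, choose $a\in A'$, $b\in B'$, $s\in S'\cup\{1\}$ and an index $j$ with $k\leq j<p$. In cell $j$ keep the two rungs labelled $s$. In all other cells outside the box keep the two rails labelled $a$ and $b$. This leaves the two paths
\[
u_k\cdots u_j\,v_j\cdots v_k\qquad\mbox{and}\qquad v_m\cdots v_{j+1}\,u_{j+1}\cdots u_m,
\]
which become the wires of a ring. Let $s_*$ be the label of a rung $u_0\to v_0$ in the box. The values of the wires are
\begin{equation}\label{wires}
\begin{split}
\alpha(j)&=\sum_{k\leq i<j}f_{ab}(i)+f_s(j),\\
\beta(j)&=\sum_{j<i<m}f_{ab}(i)-f_s(j+1)+f_{s_*}(0).
\end{split}
\end{equation}
These are polynomials in $j$ of degree at most $n$. It suffices to arrange that
\begin{equation}\label{goal}
\lambda\alpha+\mu\beta\ \mbox{ is a non-zero polynomial whenever }\ |\lambda|+|\mu|\leq R,\ \lambda+\mu\neq0.
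\end{equation}
Indeed, at most $n(2R+1)^2<p-n$ values of $j$ then fail to give an $R$-generic pair, and Corollary~\ref{onebox} applies.

\medskip
\f{\bf Subcase 3.1:} $Z$ does not span $\overline K$.

Start with the box formed by cell $0$, with all its rails and all its rungs $u_0\to v_0$. The twists of its cores span the same subspace as $Z$. Enlarge the box step by step. A new cell is begun with the four arcs labelled $a_0,b_0,1,1$, and then its other rails and its other rungs $u_i\to v_i$ are added one at a time. Each step raises the dimension of the span of the twists by at most $1$. By Lemma~\ref{poly}, the first $n$ cells together span $\overline K$. So we may stop, with $k\leq n$, when the span is a hyperplane, say the kernel of $\psi$.

Thus (A1) holds. Modulo the normal closure of the twists in $K$, parallel arcs have equal voltages and every square has trivial twist. Moreover, two opposite rungs labelled $1$ form a closed walk of voltage $1$. This gives (A2). We take $s_*=1$.

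All the polynomials $f_z$ with $z\in Z$ vanish at $0$, and not all of them are zero. Observe that if $f$ is a non-constant polynomial of degree less than $n$, then $\lambda f(j)-\mu f(j+1)$ is a non-zero polynomial for all $\lambda,\mu$ as in (\ref{goal}). For $\lambda\neq\mu$ this follows from the leading coefficient, and for $\lambda=\mu$ it holds because $f$ is not constant.

If some $f_{ab}$ is non-zero, use this pair $a,b$ and $s=1$. By (\ref{wires}), increasing $j$ by $1$ changes $\lambda\alpha+\mu\beta$ by $\lambda f_{ab}(j)-\mu f_{ab}(j+1)$, so (\ref{goal}) holds. Otherwise choose $s\in S'$ with $f_s\neq0$. Then $\lambda\alpha+\mu\beta=\lambda f_s(j)-\mu f_s(j+1)$, and again (\ref{goal}) holds.

\medskip
\f{\bf Subcase 3.2:} $Z$ spans $\overline K$.

Since $ab=(ab_0)(a_0b_0)^{-1}(a_0b)$, the space $\overline K$ is spanned by $d-1$ elements whose images in $\overline P$ are independent. So $\overline K$ has dimension $d-1$ and embeds in $\overline P$. In particular, all the polynomials $f_z$ are constant.

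If $d=2$, then $K$ is cyclic and $Z=\{a_0b_0\}$. Take the two rungs in one cell and the two rails in every other cell. This is a directed Hamilton cycle whose voltage has image $(m-1)\overline{a_0b_0}\neq0$ in $\overline K$, so (V1) applies.

Let $d\geq3$. We take $k=1$ and $s=1$.

If $S'\neq\emptyset$, let the box contain all the rails of cell $0$ and the rungs $u_0\to v_0$ with labels in $S'$. Let $\psi$ be the restriction to $K$ of the functional of $P$ that is $1$ on $A'\cup S'$ and $0$ on $B'$. With $a=a_0$ and $b=b_0$, Eq.~(\ref{wires}) gives $(\alpha,\beta)=(j-1,-j)$.

If $S'=\emptyset$, choose $e\in A'\cup B'$ different from $a_0$ and $b_0$. Let the box be cell $0$ without the rail labelled $e$. Let $\psi$ be the restriction to $K$ of the functional that is $1$ on $e$ and $0$ on the other basis elements. With $e\in\{a,b\}$, Eq.~(\ref{wires}) gives $(\alpha,\beta)=(j-1,-j-1)$.

In both cases the twists lie in the kernel of $\psi$ and span a space of dimension $d-2$, so (A1) holds. Condition (A2) holds as in Case~2, and (\ref{goal}) is clear.

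\medskip
Finally, a group of order $2p^n$ with $p$ odd has a normal subgroup of order $p^n$. This gives the statement on Cayley graphs.\qed

\section{Vertex-transitive graphs of order $2p^n$}\label{s5}

We now reduce the general problem to Theorem~\ref{bi}. Throughout, $p$ is odd. We often use the fact that the orbit lengths of a subnormal subgroup of a transitive group divide the degree.

\begin{lemma}\label{linear}
Let $p$ be sufficiently large in terms of $k$, and let $\Lambda\leq\GL(k,p)$ with $O_p(\Lambda)=1$. If $H\leq\Lambda$ has index dividing $2p^j$ for some $j$, then $|\Lambda:H|\leq2$.
\end{lemma}

\demo In Proposition~\ref{LP} we have $\Lambda_3=1$. Put $H_1=H\cap\Lambda_1$. Each simple factor $T$ of $\Lambda_1/\Lambda_2$ meets the image of $H_1$ in a subgroup whose index in $T$ divides $2p^j$. By Proposition~\ref{simple}, this subgroup is $T$. Hence $\Lambda_1=H_1\Lambda_2$, and so $|\Lambda:H|$ divides $|\Lambda:\Lambda_1|\,|\Lambda_2|$. This number is prime to $p$ when $p>J(k)$.\qed

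The next lemma deals with vertex stabilizers. The idea of using them to connect the lift of a cycle comes from~\cite{MMM}.

\begin{lemma}\label{lift}
Let $\G$ be a connected graph of order $2p^n$, and let $G\leq\Aut(\G)$ be vertex-transitive with $O_p(G)$ not semiregular. Assume that $p$ is sufficiently large in terms of $n$, or that $O_p(G)$ has two orbits. Then $G$ has a normal $p$-subgroup $M\neq1$ such that $\G$ is hamiltonian whenever $\G_M$ is hamiltonian or is $K_2$.
\end{lemma}

\demo Let $M$ be minimal among the normal $p$-subgroups of $G$ that are not semiregular. By minimality, $M$ is generated by the stabilizers $M_x$. Let $\Delta_i$ $(i\in\mz_m)$ be the $M$-orbits, listed along a Hamilton cycle of $\G_M$, with $m=2$ if $\G_M=K_2$. For each $i$, choose one $M$-orbit of arcs of $\G$ from $\Delta_i$ to $\Delta_{i+1}$, and let $X$ be the digraph formed by these arcs. The arcs from $\Delta_i$ to $\Delta_{i+1}$ form a regular bipartite graph. So every arc of $X$ lies in a cover of the vertices by disjoint directed cycles, and the components of $X$ are strongly connected.

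A component of $X$ meets every $\Delta_i$. Hence its stabilizer in $M$ contains an $M$-conjugate of every $M_x$. This stabilizer therefore spans $\overline M$ and equals $M$. So $X$ is strongly connected. We show that it has a directed Hamilton cycle.

Suppose first that $M$ is abelian. All vertices of $\Delta_i$ have the same stabilizer in $M$, and their out-neighbourhoods are orbits of this stabilizer. So any two out-neighbourhoods are equal or disjoint. Cover the vertices of $X$ by as few disjoint directed cycles as possible. Let $x\to y$ be an arc, and let $x'$ precede $y$ on its cycle. Then $x$ and $x'$ have the same out-neighbours. If they were on different cycles, exchanging their successors would merge these cycles. Hence $x$ and $y$ are on the same cycle. As $X$ is connected, there is only one cycle.

Now suppose that $M$ is nonabelian. Then $\Phi(M)$ and $Z(M)$ are semiregular, by minimality. So $M_x$ is abelian and $|\Phi(M)|\leq p^n$. Since $|M:M_x|\leq p^n$, we can write $M=\langle M_x,y_1,\dots,y_n\rangle$. Each $y_i$ has at most $|\Phi(M)|$ conjugates in $M$. Thus the centralizer of all the $y_i$ in $M_x$ has index at most $p^{n^2}$ in $M_x$. This centralizer lies in $Z(M)\cap M_x=1$, and so $|M|\leq p^{n^2+n}$.

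Let $M/N$ be a chief factor of $G$. Then $N$ is semiregular, and $M/N$ is an irreducible $G$-module of dimension at most $n^2+n$. In particular, the group induced by $G$ on $M/N$ has no non-trivial normal $p$-subgroup. The subspaces $M_xN/N$ form a single $G$-orbit, and $M_xN/N$ is invariant under $G_xO_p(G)$. So there are at most two of these subspaces, by Lemma~\ref{linear} if $p$ is large, and directly if $O_p(G)$ has two orbits. Two subspaces of equal dimension have a common complement, say $K/N$. Then $KM_x=M$ and $K\cap M_x=1$ for every $x$, so $K$ is regular on every $\Delta_i$. Hence $X$ is one of the digraphs in Proposition~\ref{layers}, and it has a directed Hamilton cycle.\qed

\begin{theorem}\label{main}
For every $n\geq1$ there is a number $p_0(n)$ such that, for all primes $p\geq p_0(n)$, every connected vertex-transitive graph of order $2p^n$ is hamiltonian.
\end{theorem}

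\demo We use induction on $n$. Let $p$ be large enough for the results above and for all smaller exponents, and suppose that $\G$ is a counterexample. The quotient in Lemma~\ref{lift} is connected and vertex-transitive of order $2p^j$ with $0\leq j<n$. So by that lemma and induction, $O_p(G)$ is semiregular for every vertex-transitive $G\leq\Aut(\G)$. By Theorem~\ref{bi}, no such $O_p(G)$ has two orbits.

Choose a vertex-transitive $G\leq\Aut(\G)$ for which $O=O_p(G)$ is as large as possible. We make two observations.

\medskip
\f{\bf Observation 1:} Let $Y\leq\Aut(\G)$ be normalized by $G$, with $[Y,O]=1$ and $Y\cap O=1$. If $Q\neq1$ is a Sylow $p$-subgroup of $Y$, then $N_Y(Q)$ is intransitive on some $Y$-orbit.
\medskip

Otherwise $N_{YG}(Q)$ is vertex-transitive, by the Frattini argument. It has the normal $p$-subgroup $QO$, which is larger than $O$.

\medskip
\f{\bf Observation 2:} There is no system of blocks of size $2$ for $G$ such that, for any two blocks, the subgroup of $G$ preserving both is transitive on each.
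\medskip

Suppose that there is one, and let $\iota$ interchange the two vertices of every block. The edges between two blocks form an empty graph, a perfect matching or $K_{2,2}$. So $\iota\in\Aut(\G)$, and $\iota$ centralizes $G$. A Sylow $p$-subgroup $P$ of $G$ has two orbits, both of the odd length $p^n$, and $\iota$ must interchange them. Then $P\times\langle\iota\rangle$ is vertex-transitive and its normal subgroup $P$ has two orbits, a contradiction.

\medskip
If $O_2(G)\neq1$, its orbits contradict Observation~2. Also $O_q(G)=1$ for all primes $q\neq2,p$. So $O$ is the Fitting subgroup of $G$. Let $E$ be the product of the components of $G$, that is, of its quasisimple subnormal subgroups.

Suppose that $E=1$. Then $C_G(O)\leq O$. The automorphisms of $O$ that act trivially on $\overline O$ form a $p$-group, so $G/O$ acts faithfully on $\overline O$. Thus $G/O\leq\GL(n,p)$ and $O_p(G/O)=1$. The number of $O$-orbits is $|G:G_xO|$, which is even. By Lemma~\ref{linear} it equals $2$, a contradiction.

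Hence $E\neq1$. Each component $T$ moves some vertex $x$, and $T_xZ(T)\neq T$ because $T$ is perfect. So $T/Z(T)$ appears in Proposition~\ref{simple}. As $Z(T)\leq O$ and the Schur multiplier has order prime to $p$, we get $Z(T)=1$. Thus $E$ is a direct product of simple groups $T_i$ of order divisible by $p$. Moreover, $[E,O]=1$ and $E\cap O=1$.

\medskip
\f{\bf Case 1:} Some $T_i$ is as in Proposition~\ref{simple}(1).

For such a factor, every non-trivial $T_i$-orbit is isomorphic to the natural $T_i$-set $\Omega_i$, and the isomorphism is unique. Use these isomorphisms to let $Y_i=\Sym(\Omega_i)$ act on the vertices, fixing those fixed by $T_i$. By $2$-transitivity, $Y_i$ and $T_i$ have the same orbits on ordered pairs of vertices. Hence $Y_i\leq\Aut(\G)$.

By the uniqueness of the isomorphisms, $G$ permutes the groups $Y_i$, and every permutation that centralizes $T_i$ centralizes $Y_i$. So the $Y_i$ commute with $O$ and with each other. Their product $Y$ is normalized by $G$ and has trivial centre, whence $Y\cap O=1$. Now $|\Omega_i|$ is twice a power of $p$, so the normalizer of a Sylow $p$-subgroup of $\Sym(\Omega_i)$ is transitive on $\Omega_i$. The product of these normalizers is transitive on every $Y$-orbit, contrary to Observation~1.

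\medskip
\f{\bf Case 2:} Every $T_i$ is as in Proposition~\ref{simple}(2) or (3).

If the $E$-orbits have odd length, a Sylow $p$-subgroup of $E$ is transitive on each of them, contrary to Observation~1. So they have even length. For a vertex $x$, put
\[
H_i(x)=N_{T_i}(T_i\cap E_x),\qquad H(x)=\prod_iH_i(x).
\]
By Proposition~\ref{simple}, $H_i(x)$ is either $T_i$ or a maximal subgroup of $p$-power index, and it contains $T_i\cap E_x$ with index at most $2$. As $E_x$ normalizes each $T_i\cap E_x$, we have $E_x\leq H(x)$. The index $|H(x):E_x|$ is a power of $2$, the index $|E:H(x)|$ is odd, and their product is twice an odd number. Hence $|H(x):E_x|=2$. The $H(x)$-orbits of the vertices $x$ therefore form a system of blocks of size $2$ for $G$.

Let $x$ and $y$ be vertices. For some $i$, the subgroup $T_i\cap E_x$ has index $2$ in $H_i(x)$. Then $T_i=\PSL(d,q)$ with $q$ odd, $H_i(x)$ is a parabolic subgroup, and $H_i(y)$ is a parabolic subgroup or $T_i$. So $H_i(x)$ and $H_i(y)$ contain a common split maximal torus $C$. The group $H_i(x)$ is generated by $C$ and unipotent elements, and the latter have odd order. Hence $C\not\leq E_x$. Thus $C$ preserves the blocks of $x$ and $y$, and it moves $x$. The same argument applies with $x$ and $y$ interchanged, which contradicts Observation~2.\qed

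\section{Bipartite graphs and pentavalent symmetric graphs}\label{s6}

For bipartite graphs, Lemma~\ref{lift} gives a result for all primes.

\begin{theorem}\label{bip}
Let $p$ be any prime and $n\geq1$. Every connected bipartite vertex-transitive graph of order $2p^n$ is hamiltonian.
\end{theorem}

\demo For $p=2$ this is part of the main theorem of~\cite{MMM}, which states that every connected vertex-transitive graph of prime power order at least $3$ is hamiltonian.

Let $p$ be odd and use induction on $n$. Let $P$ be a Sylow $p$-subgroup of the group of automorphisms of the graph $\G$ that preserve both parts. The orbits of $P$ are the two parts. By the Frattini argument, $G=N_{\Aut(\G)}(P)$ is vertex-transitive, and $P=O_p(G)$. If $P$ is semiregular, Proposition~\ref{layers} applies with $m=2$, as in Case~1 of Theorem~\ref{bi}. Otherwise let $M$ be given by Lemma~\ref{lift}. Then $\G_M$ is connected, bipartite and vertex-transitive of order $2p^j$ with $j<n$. It is $K_2$ or, by induction, hamiltonian. So $\G$ is hamiltonian.\qed

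\begin{cor}
Every connected pentavalent symmetric graph of order $2p^n$ with $p\neq3$ is hamiltonian.
\end{cor}

\demo For $p=2$ use~\cite{MMM}. Let $p\geq5$. By~\cite[Theorem~5.2]{FZL}, the graph is a normal cover of a bipartite Cayley graph on a dihedral or generalized dihedral group. It is therefore bipartite, and Theorem~\ref{bip} applies.\qed

\end{document}
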